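# Confinement of Gauge Fields in Smooth Path Integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A smooth path integral for the SU(2) gauge field in four dimensions is constructed from a matrix of Gauss functions and weighted with the continuum Yang–Mills action. It is exactly gauge invariant. At strong coupling we prove exponential clustering and an area law for Wilson loops of any shape, uniformly over well-spread arrangements of the Gauss functions. Its Abelian counterpart gives the Coulomb force. We also prove that the earlier ansatz, a linear sum of Gauss functions with an amplitude cutoff, has no area law at any coupling once its centers are slightly randomized.

**Keywords:** path integrals, gauge fields, confinement

## 1. Introduction

A basic question about the ground state of a gauge theory is whether it confines static charges. In the Euclidean path integral this is decided by the Wilson loop, which in a confining theory decays exponentially with the enclosed area [1]. On the lattice the area law is a theorem at strong coupling [2]. A lattice field, however, exists only on links, and continuous space-time symmetry is lost.

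Sekihara [3,4] proposed to integrate over smooth paths written as sums of Gauss functions. For particles, the convergence of finite series for the path has been studied in detail [5]. For gauge fields he found numerically a Coulomb potential for U(1) and a linear potential for SU(2), the latter with $7^3\times14$ centers at $g=3.5$. His ansatz breaks gauge invariance, and it remained open whether the linear rise persists at large distances. Older simulations with noncompact fields had found no confinement [6].

Another route to continuum fields is to interpolate link variables [7–9]. The use of the continuum action of the interpolated field was suggested in Ref. [8] and pursued in Ref. [9]. These interpolations are made cell by cell and are only piecewise smooth. Closest to our construction is that of Craig [10], who obtains a smooth connection by projecting derivatives onto a local color space. It assumes small plaquettes, which excludes the typical configurations at strong coupling. On the nonconfining side, perimeter lower bounds are known at weak coupling when vortices are removed [11], and in an Abelian Higgs model with correlation inequalities [12].

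In this study we give an SU(2) ansatz that is smooth for almost every configuration, with no small-plaquette condition (Theorem 1). We prove that it confines at strong coupling (Theorem 2) and that its Abelian version gives the Coulomb force (Theorem 3). The two numerical findings of Ref. [3] thus become theorems for a gauge-invariant smooth path integral. Theorem 4 explains why we change the ansatz: with an amplitude cutoff and generic centers, the original one does not confine at any coupling.

## 2. Basic ideas

We use anti-Hermitian potentials, with $F=dA+A\wedge A$ and

$$S=-\frac1{2g^2}\int d^4x\sum_{\mu,\nu}\operatorname{tr}F_{\mu\nu}^2 .\tag{1}$$

For a piecewise smooth loop $C$ of length $|C|$, $W(C)$ is the normalized trace of the holonomy. The average $\langle\cdot\rangle$ is taken with weight $e^{-S}$ at fixed centers $x_i$.

The ansatz of Refs. [3,4] is

$$A_\mu(x)=\sum_iA_{i\mu}\,e^{-(x-x_i)^2/\xi^2},\qquad \|A_{i\mu}\|\le\Lambda ,\tag{2}$$

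with the flat measure for the coefficients. The amplitude cutoff $\Lambda$ is discussed in Ref. [4]. In a periodic box we sum each Gauss function over its images.

Our idea is to use the Gauss functions to build a matrix, and to read the gauge field from its top eigenvector. Let $G(x)=e^{-x^2/\xi^2}\chi(x/\rho)$, where $\chi$ is smooth and radial, positive in the open unit ball and zero outside it. The ratio $\rho/\xi$ is fixed and may be as large as desired. We call a set of centers in $\mathbb R^4$ *well spread* if every closed ball of radius $\rho/3$ contains a center and every ball of radius $\rho$ contains at most $D$ centers. A center is *active* at $x$ if $|x-x_i|<\rho$.

Following the maximum-entropy weights of Ref. [13], we put

$$\phi_i(x)=\mathcal N(x)\,e^{v(x)\cdot(x_i-x)}G(x-x_i),\qquad w_i=\phi_i^2,$$

and choose $\mathcal N>0$ and $v$ so that

$$\sum_iw_i(x)=1,\qquad\sum_iw_i(x)\,x_i=x.\tag{3}$$

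The vector $v$ is the minimizer of $\sum_ie^{2v\cdot(x_i-x)}G(x-x_i)^2$. For each unit vector $e$, a center within $\rho/3$ of $x+\rho e/2$ is active and satisfies $e\cdot(x_i-x)\ge\rho/6$. The function being minimized is therefore coercive, with positive definite Hessian. By the implicit function theorem, $\phi_i$ is smooth in $x$ and in the centers. Compactness and scaling give $|\partial^k\phi_i|\le K_k\rho^{-k}$ for all well-spread sets.

We identify SU(2) with the unit quaternions. To each pair with $|x_i-x_j|<2\rho$ we attach a quaternion $Q_{ij}=\overline{Q_{ji}}$. These variables are independent and uniform in the ranges $\frac12\le|Q_{ij}|\le1$ for $i<j$ and $\frac12\le Q_{ii}\le1$. We denote this flat average by $E_0$. Define the quaternion Hermitian matrix

$$H_{ij}(x)=\phi_i(x)\,Q_{ij}\,\phi_j(x).\tag{4}$$

Let $\psi(x)$ be a unit eigenvector for its largest eigenvalue, which is positive. The gauge field is the Berry connection [14]

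$$A=\psi^\dagger d\psi .\tag{5}$$

The path integral is $\langle O\rangle=E_0[Oe^{-S}]/E_0[e^{-S}]$, with Eq. (1) integrated over a bounded region $\mathcal V$.

The freedom $\psi\to\psi\,\Omega(x)$ is an arbitrary smooth gauge transformation, so this measure is defined on gauge orbits. The transformation $Q_{ij}\to\Omega_iQ_{ij}\overline{\Omega_j}$ preserves both $E_0$ and $A$.

For U(1) we take the linearized form of Eq. (5), derived below,

$$A=\sum_{i,j}a_{ij}\,w_i\,dw_j,\qquad a_{ij}=-a_{ji}\in\mathbb R .\tag{6}$$

This is Whitney's formula [15] with Gaussian weights. The shift $a_{ij}\to a_{ij}+\lambda_j-\lambda_i$ adds $d(\sum_j\lambda_jw_j)$ to $A$. The action is $\|F\|^2/2g^2$, where $\|F\|^2=\int\sum_{\mu<\nu}F_{\mu\nu}^2$. We keep finitely many $a_{ij}$, integrate with the flat measure over the resulting space of field strengths, and then let the retained pairs exhaust all pairs.

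## 3. Analytical results

We first check that Eq. (5) gives smooth fields with the correct classical limit.

**Theorem 1.** *Let the centers be well spread.*

*(a) For almost every $Q$, the largest eigenvalue of $H(x)$ is simple at every $x$, and Eq. (5) defines a smooth SU(2) connection on $\mathbb R^4$.*

*(b) Let $Q_{ij}$ be the straight-line holonomies of a fixed smooth connection with curvature $\mathcal F$. As $\rho\to0$ with $D$ and $\rho/\xi$ fixed, the action density of Eq. (5) equals that of $\mathcal F$ up to $O(\rho)$, uniformly on bounded sets.*

*Proof.* (a) We use the fact that level crossings of quaternion Hermitian matrices have codimension five [16]. Such $k\times k$ matrices form a space of dimension $2k^2-k$. Those with distinct eigenvalues of multiplicities $k_1,\dots,k_m$ form a manifold of dimension

$$m+\dim \mathrm{Sp}(k)-\sum_a\dim \mathrm{Sp}(k_a),\qquad \dim \mathrm{Sp}(k)=2k^2+k .$$

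Its codimension is $\sum_a(2k_a^2-k_a-1)$, which is at least five if some $k_a\ge2$.

Suppose that the largest eigenvalue is repeated at $x$, and let $I$ be the active set there. Then $Q|_I=\Phi(x)^{-1}M\Phi(x)^{-1}$, where $\Phi=\operatorname{diag}(\phi_i)_{i\in I}$ and $M$ lies in one of these manifolds of codimension at least five. Since $x$ supplies only four parameters, $Q|_I$ lies in a smooth image of a manifold of lower dimension. This is a null set. The law of $Q|_I$ has a density and there are countably many $I$, so almost surely no crossing occurs anywhere.

Near each point only finitely many indices occur, and inactive ones contribute zero eigenvalues. The top eigenspace is therefore a smooth quaternionic line bundle. It has a smooth unit section because $\mathbb R^4$ is contractible.

(b) Take the point of interest as the origin and use the radial gauge about it. For the nearby centers,

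$$Q_{ij}=1+a_{ij}+O(\rho^3),\qquad a_{ij}=\tfrac12\mathcal F_{\mu\nu}(0)\,x_i^\mu x_j^\nu .$$

The unperturbed matrix $\phi\phi^T$ has top eigenvector $\phi$ and spectral gap one. Since $\sum w_iw_ja_{ij}=0$, perturbation theory gives $\psi_i=\phi_i(1+\sum_ja_{ij}w_j)$ for $|x|<\rho$, up to an error whose $k$th derivatives are $O(\rho^{3-k})$. The $a_{ij}$ are imaginary, so by Eq. (3)

$$A=\sum_{i,j}a_{ij}w_i\,dw_j+O(\rho^2)=\tfrac12\mathcal F_{\mu\nu}(0)\,x^\mu dx^\nu+O(\rho^2),$$

and the error has first derivatives $O(\rho)$. Hence $F(0)=\mathcal F(0)+O(\rho)$. ∎

Next we turn to confinement, in units where $2\rho=1$. Given a plane, let $a(C)$ be the area of the set of its points around which the orthogonal projection of $C$ winds an odd number of times. For a simple loop in that plane this is the enclosed area.

**Theorem 2.** *There is a $g_0$, depending only on $D$ and $G$, with the following property. For $g>g_0$ there is $q(g)\in(0,1)$, tending to zero as $g\to\infty$, such that for every well-spread set of centers:*

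*(a) For every region $\mathcal V$, loop $C$ and plane,*

$$|\langle W(C)\rangle|\le e^{-\sigma a(C)+\mu(|C|+1)},\qquad\sigma=\tfrac19\ln\tfrac1q,\quad\mu=81\ln\tfrac9q .\tag{7}$$

*(b) Averages of bounded local observables converge as $\mathcal V\uparrow\mathbb R^4$, independently of the shape of $\mathcal V$. Their connected correlations at distance $d$ are $O(q^{d/2})$.*

*(c) If the well-spread centers are drawn from a Euclidean-invariant distribution, the infinite-volume theory averaged over the centers is Euclidean invariant.*

In particular, for $R\times T$ rectangles in any orientation, the static potential satisfies

$$V(R)\equiv\liminf_{T\to\infty}\Big(-\frac1T\ln|\langle W\rangle|\Big)\ge\sigma R-2\mu .$$

As in Ref. [2], the proof combines an expansion with the center symmetry (see also Ref. [17]). We have no uniform bound on the action near level crossings, so we use an expansion that needs smallness only on average.

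Tile $\mathbb R^4$ with closed unit cubes. Assign to a cube $c$ those $Q_{ij}$ whose centers both lie at distance less than $\rho$ from $c$. Two sets of cubes that do not touch then carry independent variables. Each cube touches 81 cubes, itself included, and $N(Y)$ denotes the cubes touching a set $Y$. We call a finite set $Y$ *attached* to $\Gamma$ if each of its connected components touches $\Gamma$.

**Lemma 1.** *Let $f_c\in[0,1]$ depend on the variables of $c$ and vanish for all but finitely many $c$. Assume $E_0f_c\le p$ with $q=729\,p^{1/16}\in(0,1)$. Let $|O|\le1$ depend on the variables of a set $\Gamma$ of $m$ cubes. If $E_0[O\prod_{c\in Y}f_c]=0$ for all $Y$ attached to $\Gamma$ with $|Y|<k$, then*

$$\frac{|E_0[O\prod_c(1-f_c)]|}{E_0\prod_c(1-f_c)}\le9^mq^k .$$

*Proof.* Put $Z(B)=E_0\prod_{c\in B}(1-f_c)$ and $\kappa=1/81$, so that $(1-\kappa)^{-81}<3$. We claim that $Z(B\cup\{c\})\ge(1-\kappa)Z(B)$ for $c\notin B$. This follows by induction on $|B|$, as in the Lovász local lemma [18]:

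$$Z(B)-Z(B\cup\{c\})\le p\,Z(B\setminus N(c))\le p(1-\kappa)^{-80}Z(B)\le\kappa Z(B).$$

Now let $B$ be a finite set containing all cubes with $f_c\ne0$. Expand the product, and let $Y$ collect the components that touch $\Gamma$. Resumming the other components gives

$$\frac{E_0[O\prod_c(1-f_c)]}{Z(B)}=\sum_{Y\text{ attached}}(-1)^{|Y|}E_0\Big[O\prod_{c\in Y}f_c\Big]\frac{Z(B\setminus N(Y\cup\Gamma))}{Z(B)} .$$

By the claim, the last ratio is at most $3^{|Y|+m}$. One of the 16 parity classes of cubes contains at least $|Y|/16$ members of $Y$, and these do not touch. The expectation is thus at most $p^{|Y|/16}$ in modulus.

To count the sets $Y$, occupy cubes independently with probability $\kappa$. The occupied components touching $\Gamma$ make up exactly $Y$ with probability at least $\kappa^{|Y|}3^{-|Y|-m}$. These events are disjoint, so $\sum_Y243^{-|Y|}\le3^m$. The expansion is therefore bounded by

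$$3^m\sum_{|Y|\ge k}(q/243)^{|Y|}\le9^mq^k .\qquad∎$$

*Proof of Theorem 2.* Let $S_c$ be the action in $c\cap\mathcal V$ and put $f_c=1-e^{-S_c}$.

We first show that $E_0f_c\le p(g)$ for some $p(g)>0$ tending to zero as $g\to\infty$, uniformly in the centers and in the position and orientation of $c$. It suffices to treat a whole cube in standard position. Only a bounded number of centers within distance $\rho$ of it matter. Their positions range over a compact set, defined by the condition that every point within $\rho/2$ of the cube is within $\rho/3$ of a center. We may give every pair of them a variable $Q_{ij}$, since superfluous ones drop out of Eq. (4).

For fixed positions, the proof of Theorem 1(a) shows that almost surely the top eigenvalue is simple on the closed cube. Then $S_c$ is finite, and it is continuous in the positions at that point. By dominated convergence, $E_0f_c$ is continuous in the positions and decreases to zero as $g\to\infty$. Dini's theorem makes this convergence uniform. We set $q=729(2p(g))^{1/16}$ and choose $g_0$ so that $q<1$.

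(a) Align the tiling with the given plane, and let $P$ be the projection onto that plane. Fix a point $z$ of the plane, and fix a polar angle $\vartheta_i$ of each $Px_i$ about $z$, arbitrarily if $Px_i=z$. Consider the twist

$$Q_{ij}\to s_{ij}Q_{ij},\qquad s_{ij}=\operatorname{sign}\cos\frac{\vartheta_i-\vartheta_j}2,\tag{8}$$

with $\operatorname{sign}0=1$. It preserves $E_0$.

Suppose that $|Px-z|>2\rho$, and let $\vartheta(x)$ be a continuous local choice of the polar angle of $Px$. Each center with $|x_i-x|\le\rho$ satisfies $|\vartheta_i-\vartheta(x)-2\pi k_i|<\pi/6$ for a locally constant integer $k_i$. For such centers $s_{ij}=(-1)^{k_i-k_j}$. Locally the twist thus conjugates $H$ by a constant diagonal matrix and sends $\psi_i$ to $(-1)^{k_i}\psi_i$. The local connection form and the action density are unchanged.

After one turn around $z$, the angle $\vartheta(x)$ changes by $2\pi$, and every factor $(-1)^{k_i}$ changes sign. The continued section has the original connection form but returns to minus itself. The twist therefore reverses the sign of $W(C)$ whenever $PC$ stays farther than $2\rho$ from $z$ and winds around it an odd number of times.

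Let $\Gamma$ be the set of cubes meeting $C$. An arc of length at most one meets at most 81 cubes, so $m\le81(|C|+1)$. The points within $2\rho=1$ of the projection of one cube have area at most 9. If $9(|Y|+m)<a(C)$, some point $z$ of odd winding number is farther than $2\rho$ from the projections of all cubes of $Y\cup\Gamma$. The twist about $z$ then shows that $E_0[W\prod_{c\in Y}f_c]=0$. Lemma 1 with $k=a(C)/9-m$ gives Eq. (7).

(b) Take two independent copies $Q,Q'$, with regions $\mathcal V,\mathcal V'$. Lemma 1 applies to the doubled system with $\tilde f_c=1-(1-f_c)(1-f'_c)$, whose mean is at most $2p(g)$.

Let $|O|\le1$ depend on $m$ cubes, and let both regions contain all points within distance $d$ of these cubes. Cubes have diameter 2. For attached $Y$ with $|Y|<d/2$, the product $\prod_Y\tilde f_c$ is thus symmetric under exchange of the copies, whereas $(O-O')/2$ is antisymmetric. Hence

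$$|\langle O\rangle_{\mathcal V}-\langle O\rangle_{\mathcal V'}|\le2\cdot9^mq^{d/2},$$

which proves convergence.

Now take $\mathcal V=\mathcal V'$ and the observable $(O_1-O_1')(O_2-O_2')/4$, whose average is half the connected correlation. Suppose that the $m_1$ cubes of $O_1$ and the $m_2$ cubes of $O_2$ are a distance $d$ apart. If $|Y|<d/2$, no component of $Y$ touches both sets. The $E_0$ average then factorizes, and each factor vanishes by antisymmetry. The connected correlation is therefore at most $2\cdot9^{m_1+m_2}q^{d/2}$ in modulus.

(c) The construction commutes with Euclidean motions applied to the centers and to $\mathcal V$, and by (b) the limit does not depend on $\mathcal V$. Averaging over the centers gives invariance, as for random lattices [19]. ∎

For U(1) the same weights give the Coulomb force at every coupling, by a standard Galerkin estimate. Here $K$ denotes constants that depend only on $D$ and the shape of $G$.

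**Theorem 3.** *For well-spread centers and any smooth, compactly supported, conserved current $J$,*

$$-\ln\big\langle e^{i\int J\cdot A}\big\rangle=\frac{g^2}2\Big[\int J\cdot(-\Delta)^{-1}J-\mathcal E\Big],\qquad0\le\mathcal E\le K\rho^2\|J\|^2 .$$

*Proof.* Put $F_J=d(-\Delta)^{-1}J$. Then $\int J\cdot A=(F_J,dA)$, $\|F_J\|^2=\int J\cdot(-\Delta)^{-1}J$ and $\|\nabla F_J\|=\|J\|$. Gaussian integration gives the formula, with $\mathcal E$ the squared distance from $F_J$ to the closed span of the field strengths of Eq. (6). Cutting off $(-\Delta)^{-1}J=O(|x|^{-2})$ at large radius approximates $F_J$ in $H^1$. It therefore suffices to approximate $F=dB$ within $K\rho\|\nabla F\|$ for smooth, compactly supported $B$.

Let $\tilde B$ be the average of $B$ over balls of radius $\rho$, and choose $a_{ij}=\int_{x_i}^{x_j}\tilde B$. By $\sum dw_i=0$ and Stokes' theorem,

$$dA(x)=\sum_{i,j}\Big(\int_{\triangle(x,x_i,x_j)}d\tilde B\Big)\,dw_i\wedge dw_j .$$

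By Eq. (3), this expression reproduces any constant field $F_0$ exactly. Hence

$$|dA(x)-F_0|^2\le K\rho^{-4}\int_{|x'-x|<2\rho}|F(x')-F_0|^2\,d^4x' .$$

Take $F_0$ to be the mean of $F$ on this ball. The Poincaré inequality and integration over $x$ give $\|dA-F\|\le K\rho\|\nabla F\|$. ∎

For an $R\times T$ rectangle smeared with a radial profile of radius $b\le R/2$, we have $\|J\|^2=O((R+T)/b^3)$. Apart from the continuum self-energy of the two charges, the potential is thus

$$V(R)=-\frac{g^2}{4\pi R}+O(g^2\rho^2/b^3).$$

Finally we return to the linear ansatz (2), for any compact matrix group, in units where $\xi=1$. The centers are $x_i=\bar x_i+u_i$. The $\bar x_i$ are fixed, for example on a grid, with at most $D$ of them in any unit ball. The $u_i$ are independent and uniform in $[-\varepsilon,\varepsilon]^4$, with $0<\varepsilon\le\frac12$. From now on $c$ denotes constants that depend only on the group.

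**Theorem 4.** *Let $C$ lie in a coordinate hyperplane and have length $n\ge cD(1+\Lambda)$. Put $r=1+2\sqrt{\ln n}$, and let the sides of the periodic box be at least $6r$. For every $g>0$ and $0<\delta<1$, with probability at least $1-\delta$ over the centers,*

$$-\ln|\langle W(C)\rangle|\le(1+g^{-2})(1+D\Lambda)^4\;n\,e^{c(\ln n)^{1/3}}\,\ln\frac1{\varepsilon\delta}.\tag{9}$$

The idea is to slide the nearby centers away from the loop, which makes $W$ close to one for every field. The following estimate of Cartan's type carries this information back to the original positions.

**Lemma 2.** *Let $f$ be holomorphic with $|f|\le e^M$ in the strip $|\operatorname{Im}s|<t$, and let $|f(s_*)|\ge e^{-M}$ at a real point $s_*$. Let $\ell>0$, $\theta=e^{-\pi\ell/(2t)}$ and $0<\eta\le\frac12$. Then*

$$-\ln|f(s)|\le16M\theta^{-2}\ln(2/\eta)$$

*for all real $s$ with $|s-s_*|\le\ell$, outside a set of length at most $6t\eta/\theta$.*

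*Proof.* The map $\zeta=\tanh[\pi(s-s_*)/(4t)]$ takes the strip onto the unit disk, and the interval into $|\zeta|\le1-\theta$. Factor $e^{-M}f$ into a Blaschke product with zeros $a$ and a zero-free function $h$ with $|h|\le1$. Evaluation at $\zeta=0$ gives $-\ln|h(0)|\le2M$ and $\sum(1-|a|)\le2M$. By Harnack's inequality, $-\ln|h(\zeta)|\le4M/\theta$ on the interval.

A zero $a$ contributes to $-\ln|f|$ the amount

$$\ln\Big|\frac{1-\bar a\zeta}{\zeta-a}\Big|=\frac12\ln\Big[1+\frac{(1-|a|^2)(1-|\zeta|^2)}{|\zeta-a|^2}\Big].$$

For $|a|\ge1-\theta/2$ this is at most $4(1-|a|)/\theta^2$, so these zeros give at most $8M/\theta^2$ in total. The other zeros number $k\le4M/\theta$, and each gives at most $\ln(2/|\zeta-a|)$.

Pólya's theorem [20] states that a monic polynomial of degree $k\ge1$ has modulus at most $\eta^k$ only on a set of real points of length at most $4\eta$. Outside this set, the $k$ zeros give at most $k\ln(2/\eta)$. Adding the three bounds proves the inequality. The exceptional length follows from $ds/d\zeta\le4t/(\pi\theta)$. ∎

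*Proof of Theorem 4.* Let $e$ be the unit normal of the hyperplane, and let $I$ be the set of $i$ with $\operatorname{dist}(\bar x_i,C)\le r$. It has $m\le cDnr^4$ elements. Fix the $u_i$, and replace $x_i$ by $x_i+se$ for all $i\in I$, with $s$ complex. Write the resulting field as $A^s=A^{\rm out}+B^s$, where $B^s$ contains the terms with $i\in I$.

Put $t=r^{1/3}$ and $L=1+D\Lambda$. For $|\operatorname{Im}s|<t$, a shifted Gauss function and its gradient are bounded by $c\,e^{2t^2}e^{-|x-x_i-e\operatorname{Re}s|^2/2}$. Therefore

$$\sup\,(\|B^s\|+\|\partial B^s\|)\le cLe^{2t^2},\qquad\int d^4x\,(\|B^s\|+\|\partial B^s\|)\le cLnr^4e^{2t^2},$$

while $\|A^{\rm out}\|+\|\partial A^{\rm out}\|\le cL$. The action density is a polynomial of degree four in $A$ and $\partial A$, and $|W|\le\exp\oint\|A^s\|$. It follows that, for all coefficients and uniformly in the volume,

$$|S[A^s]-S[A^{\rm out}]|\le\tfrac M2,\qquad|W[A^s]|\le e^{M/2},\qquad M=c(1+g^{-2})L^4nr^4e^{8t^2}.$$

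Consider the entire function

$$f(s)=\frac{\int\prod dA_{i\mu}\;W[A^s]\,e^{-S[A^s]}}{\int\prod dA_{i\mu}\;e^{-S[A^{\rm out}]}} .$$

It satisfies $|f|\le e^M$ in the strip. For real $s$ it equals $\langle W\rangle$ for the shifted centers, times a factor between $e^{-M/2}$ and $e^{M/2}$.

At $s_*=3r$, every center and every periodic image is at distance at least $r-1$ from $C$. On the loop we then have $\|A^{s_*}\|\le cLe^{-(r-1)^2/2}=cL/n^2$. The holonomy is unitary and differs from the identity by at most $\oint\|A^{s_*}\|\le cL/n$. By the assumption on $n$ this is at most $\frac12$. Thus $\operatorname{Re}W\ge\frac12$ for every field, and $|f(s_*)|\ge\frac12e^{-M/2}\ge e^{-M}$.

The shifted displacements remain in their allowed cube only if $|s|\le1$. We apply Lemma 2 with $\ell=4r$, so that $\theta=e^{-2\pi r/t}$. On each such line in the space of displacements,

$$-\ln|\langle W\rangle|\le17M\theta^{-2}\ln(2/\eta)\tag{10}$$

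outside a set of $s$ of length at most $6t\eta/\theta$.

If $m=0$, nothing depends on $s$ and Eq. (10) always holds. Otherwise each line enters the cube of displacements through one of the $m$ faces $u_i\cdot e=-\varepsilon$ with $i\in I$. The entry point and $s$ are coordinates with unit Jacobian. By Fubini's theorem, Eq. (10) fails with probability at most $3mt\eta/(\varepsilon\theta)$.

Choose $\eta=\varepsilon\delta\theta/[3t(m+1)]$. The failure probability is then at most $\delta$, and

$$\ln\frac2\eta\le\ln\frac1{\varepsilon\delta}+c\ln n,\qquad e^{8t^2}\theta^{-2}=e^{(8+4\pi)r^{2/3}}\le e^{c(\ln n)^{1/3}} .$$

Absorbing constants and powers of $\ln n$ into the last exponential gives Eq. (9). ∎

For an $R\times R$ square and fixed parameters, Eq. (9) gives

$$|\langle W\rangle|\ge\exp(-R^{1+o(1)})$$

with probability at least $1-R^{-2}$. This excludes an area law at every coupling, including $g=3.5$. The exponent remains $o(R^2)$ if the displacements are as small as $\varepsilon=\exp(-R^\alpha)$ with $\alpha<1$. It also remains $o(R^2)$ if instead the density and the cutoff grow as $D\Lambda\le R^\alpha$ with $\alpha<\frac14$.

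## 4. Summary

We have constructed a gauge-invariant path integral over smooth SU(2) fields from a matrix of Gauss functions. The fields are smooth because quaternionic level crossings have codimension five, one more than the dimension of space-time. At strong coupling the static potential grows at least linearly and correlations decay exponentially. The Abelian version gives the Coulomb force with a controlled error. For the linear sum of Gauss functions, with a cutoff and generic centers, Wilson loops are bounded below by almost a perimeter law. A linear potential seen with that ansatz therefore cannot be the sign of an asymptotic area law.

These results have limits. Theorem 2 holds at fixed $\xi$ above a threshold $g_0$ that we have not evaluated. It gives neither an upper bound on the potential nor a continuum limit. Theorem 4 needs a finite amplitude cutoff and some randomness in the centers, so it does not cover an exactly regular grid.
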